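\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rootab}{\sqrt[n]{A}_{[\![\mathsf{ab}]\!]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Central ideals and formal structures on representation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L. Le Bruyn and G. Van de Weyer extended Kapranov's formal structure functorially to the
representation schemes of an arbitrary algebra. We give a short, self-contained proof of their
theorem. It needs neither free products with matrix algebras nor Kapranov's theorem on
thickenings, and rests on the fact that a central ideal annihilates all commutators.
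\end{abstract}

\maketitle

\section{Introduction.}

All algebras are associative $\C$-algebras with unit. In an algebra $R$, call
$[r_0,[r_1,\ldots,[r_{i-1},r_i]\ldots]]$ an iterated commutator with $i$ brackets; for $i=0$
this is just an element of $R$. The {\it commutator filtration} consists of the ideals $F^kR$
spanned by the products of iterated commutators with at least $k$ brackets in all. Thus $F^1R$
is spanned by the elements $a[b,c]d$, and $R/F^1R$ is the abelianization $R_{ab}$. A morphism
maps $F^k$ into $F^k$, and onto it if the morphism is surjective. The Leibniz rule gives
\begin{equation}\label{leibniz}
[R,F^kR]\subset F^{k+1}R .
\end{equation}

As in \cite{LV}, where $F^k$ is written $F^{-k}$, we let $\nil_k$ be the category of algebras
with $F^k=0$. So $\nil_1$ consists of the commutative algebras. An algebra $S$ is {\it formally
smooth} if every morphism $S\to T/I$, with $I$ a nilpotent ideal of $T$, lifts to $T$. An algebra
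$S$ in $\nil_k$ is {\it $k$-smooth} if this holds whenever $T$ is in $\nil_k$.

By a {\it tower} over a commutative algebra $C$ we mean a sequence of algebras $K_k$ in $\nil_k$,
for $k\geq 1$, with identifications
\[
K_1=C,\qquad K_{k+1}/F^kK_{k+1}=K_k .
\]
It is {\it smooth} if each $K_k$ is $k$-smooth. A morphism of towers is a compatible sequence of
algebra morphisms $f_k$, and it is {\it over $C$} if $f_1$ is the identity of $C$.

A tower has a limit $\varprojlim K_k$, and it has a sheaf of algebras on $\Spec C$
\cite[\S 2]{Kapranov}. The sections of this sheaf on the open set $s\neq 0$ are
$\varprojlim K_k[s^{-1}]$, where all lifts of powers of $s\in C$ are inverted; these are the
microlocalizations of \cite[\S 2]{LV}. A morphism of towers extends to the localizations, so the
limit and the sheaf are both functorial in the tower. Kapranov showed
\cite[Thm.~1.6.1]{Kapranov} that an affine smooth commutative algebra $C$ carries a smooth tower,
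unique up to isomorphism over $C$. Its limit is the {\it formal completion} $C^f$, and its sheaf
is {\it Kapranov's formal structure}.

\begin{example}\label{plane}
Let $\Phi=\C\langle x,y\rangle$. A morphism from $\Phi/F^k\Phi$ to an algebra in $\nil_k$ is a
pair of elements, and pairs can always be lifted. Hence these quotients form a smooth tower over
$\C[x,y]$. It is noncommutative from $k=2$ on, because $F^2\Phi$ lies in the cube of the ideal
$(x,y)$ and $[x,y]$ does not.
\end{example}

The main result of Le Bruyn and Van de Weyer \cite[Thm.~3.3]{LV} extends Kapranov's construction
to the scheme $\rep_n A$ of $n$-dimensional representations of any algebra $A$. They complete the
root algebra $\sqrt[n]{A}$ along its commutator filtration. The result is a canonical thickening
of $\rep_n A$, functorial in $A$, which is Kapranov's when $A$ is formally smooth.

Their proof realizes $\sqrt[n]{A}$ as a centralizer in the free product $A\ast M_n(\C)$, carries
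formal smoothness through this product and a Morita equivalence, and then quotes Kapranov's
uniqueness theorem. That theorem is proved by lifting in both directions and showing that the two
composites are automorphisms. Kapranov uses fibre products and derivations for this
\cite[1.2.5--1.2.7]{Kapranov}. The shortest version we know is that of Corti\~nas
\cite[Lemma~3.1, Remark~3.2]{Cortinas} and Toda \cite[Lemmas~2.2, 2.11]{Toda}. They show that an
endomorphism which is the identity on $R_{ab}$ is the identity on the associated graded algebra,
by following it through all the expressions that span the filtration.

We keep Kapranov's induction on $k$, but the study of endomorphisms disappears, and with it the
derivations and the graded algebra. The only computation left is $z[b,c]=[zb,c]=0$ for $z$ in a
central ideal. It shows that the comparison map is onto. This map then splits, and the splitting
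is onto for the same reason. The identity itself is well known. Its use here is modelled on two
classical arguments: central elements of the commutator subgroup of a group lie in the Frattini
subgroup \cite{Gaschutz}, and projective covers are unique \cite{Bass}.

We also avoid the free product, by standard means. We present the root algebra, which goes back
to Bergman \cite{Bergman} and Cohn \cite{Cohn}, by matrix entries. We lift representations
directly, as is usually done for commutative coefficients (see \cite[Prop.~3.1]{LV} or
\cite[\S 3]{Li}).

Section 2 shows that a morphism over $C$ into a smooth tower is an isomorphism. Section 3
produces such a morphism for $\rep_n A$ and concludes with the theorem. No result quoted above
enters the proof.

\section{Central ideals.}

Let $Z$ be a {\it central ideal} of an algebra $S$, that is, an ideal contained in the centre.
For $z\in Z$ and $b,c\in S$ the elements $z$ and $zb$ are both central, so
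\[
z[b,c]=[zb,c]=0 .
\]
Hence $Z$ annihilates $F^1S$, and a product $a[b,c]d$ does not change when elements of $Z$ are
added to $a,b,c,d$. If $B$ is a subalgebra with $B+Z=S$, we may therefore take all four in $B$,
and so $B$ contains $F^1S$. When $Z$ itself lies in $F^1S$, this gives the following.

\begin{proposition}\label{central}
Let $Z$ be a central ideal of $S$ contained in $F^1S$. Then $Z^2=0$, and the only subalgebra $B$
with $B+Z=S$ is $S$ itself.
\end{proposition}

By \eqref{leibniz}, in any tower the kernel $F^kK_{k+1}$ of $K_{k+1}\to K_k$ is an ideal of this
kind.

Now let $(f_k):(R_k)\to(K_k)$ be a morphism of towers over $C$, with $(K_k)$ smooth. The map $f_1$
is bijective. Assume that $f_k$ is bijective, and put $f=f_{k+1}$.

Since $f_k$ is surjective, $f(R_{k+1})+F^kK_{k+1}=K_{k+1}$. So $f$ is surjective by
Proposition~\ref{central}. Since $f_k$ is injective, the kernel $Z$ of $f$ lies in $F^kR_{k+1}$.
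Thus Proposition~\ref{central} applies to $Z$, and $Z^2=0$. As $K_{k+1}\simeq R_{k+1}/Z$ is
$(k+1)$-smooth, $f$ has a section $g$ which is an algebra morphism. Then
\[
R_{k+1}=g(K_{k+1})\oplus Z .
\]
By Proposition~\ref{central} once more, the subalgebra $g(K_{k+1})$ is all of $R_{k+1}$, so $Z=0$.
By induction on $k$ we have proved:

\begin{proposition}\label{towers}
A morphism of towers over $C$ whose target is smooth is an isomorphism.
\end{proposition}

\section{Representation schemes.}

Fix $n\geq 1$ and let $A$ be any algebra. The {\it root algebra} $\sqrt[n]{A}$ has generators
$a_{ij}$, for $a\in A$ and $1\leq i,j\leq n$, and relations
\[
(\lambda a+\mu b)_{ij}=\lambda a_{ij}+\mu b_{ij},\qquad
(ab)_{ij}=\sum_l a_{il}b_{lj},\qquad 1_{ij}=\delta_{ij}\qquad(\lambda,\mu\in\C).
\]
These say precisely that $a\mapsto(a_{ij})$ is an algebra morphism. Therefore
$\Hom(\sqrt[n]{A},T)=\Hom(A,M_n(T))$ for every algebra $T$, which is the universal property that
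characterizes $\sqrt[n]{A}$ in \cite{LV}. Put
\[
R_k=\sqrt[n]{A}\big/F^k\sqrt[n]{A},\qquad \rootab=\varprojlim R_k .
\]
A morphism to an algebra in $\nil_k$ kills $F^k$, so
\begin{equation}\label{universal}
\Hom(R_k,T)=\Hom(A,M_n(T))\qquad\text{for $T$ in $\nil_k$,}
\end{equation}
naturally in $T$. For $k=1$ this is the definition of the coordinate ring $C=\C[\rep_n A]$ and of
its universal representation $j_1:A\to M_n(C)$. Hence $(R_k)$ is a tower over $C$.

A morphism $\phi:A\to A'$ sends $a_{ij}$ to $\phi(a)_{ij}$ and preserves the filtration, so the
tower is functorial in $A$. If $A$ is affine, so is each $R_k$, being generated by the entries of
the generators of $A$.

Next we compare $(R_k)$ with a smooth tower $(K_k)$ over $C$. Suppose that $j_1$ lifts to a
compatible sequence of morphisms
\[
j_k:A\longrightarrow M_n(K_k).
\]
By \eqref{universal} these form a morphism of towers $(R_k)\to(K_k)$ over $C$, and by
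Proposition~\ref{towers} it is an isomorphism. Conversely, \eqref{universal} turns any isomorphism
over $C$ into such a sequence of lifts.

Finally, let $A$ be formally smooth. If $I$ is a nilpotent ideal of $T$, then $M_n(I)$ is a
nilpotent ideal of $M_n(T)$, so every morphism $A\to M_n(T/I)$ lifts to $M_n(T)$. By
\eqref{universal}, this shows that each $R_k$ is $k$-smooth. Applied successively to the
square-zero extensions $K_{k+1}\to K_k$, it also provides the lifts $j_k$ for any tower $(K_k)$
over $C$. This completes the proof of the theorem.

\begin{theorem}[Le Bruyn, Van de Weyer]\label{main}
Let $A$ be an algebra, $n\geq 1$ and $C=\C[\rep_n A]$.
\begin{enumerate}
\item The algebras $R_k=\sqrt[n]{A}/F^k\sqrt[n]{A}$ form a tower over $C$, determined up to unique
isomorphism by \eqref{universal}. This tower, its limit $\rootab$ and its sheaf on $\rep_n A$ are
functorial in $A$.
\item If $A$ is formally smooth, then $(R_k)$ is smooth, and every smooth tower over $C$ is
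isomorphic to it over $C$. In particular, if $A$ is also affine, then $\rep_n A$ is a smooth
affine scheme,
\[
\rootab\simeq\C[\rep_n A]^f ,
\]
and the sheaf of $(R_k)$ is Kapranov's formal structure on $\rep_n A$.
\item For arbitrary $A$, a smooth tower $(K_k)$ over $C$ is isomorphic to $(R_k)$ over $C$ if and
only if the universal representation $A\to M_n(C)$ lifts to $M_n(\varprojlim K_k)$. Every such
lift induces an isomorphism.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[Thm.~3.3]{LV}. Part (3) is not stated there, but can also be deduced
from the representability criterion of \cite[Lemma~2.3.6]{Kapranov}; see \cite[\S 2.4]{Toda}.

The same proof identifies $R_k$, for formally smooth $A$, with any single $k$-smooth algebra $S$
such that $S_{ab}=C$. Indeed, for $i\leq k$ the quotient $S/F^iS$ has the same morphisms as $S$ to
algebras in $\nil_i$. It is therefore $i$-smooth, and we run the induction up to $k$.

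The $GL_n$-structure of \cite{LV} can be read off from the presentation. An element $g\in GL_n$
acts on $\sqrt[n]{A}$ by sending each matrix $(a_{ij})$ to $g^{-1}(a_{ij})g$. This preserves the
relations and commutes with the maps induced by morphisms $A\to A'$. So $GL_n$ acts functorially
on the tower, its limit and its sheaf, and on $R_1$ it acts by change of basis.

\begin{example}
Smoothness of $\rep_n A$ alone does not force agreement with Kapranov's structure. Take $n=1$, so
that $\sqrt[1]{A}=A$. The algebras $\C\langle x,y\rangle$ and $\C[x,y]$ both have the affine plane
as representation scheme. The first gives the smooth, noncommutative tower of
Example~\ref{plane}, while the second gives the constant tower $\C[x,y]$. Thus the construction
depends on $A$, and not only on the scheme $\rep_n A$. Part (3) of Theorem~\ref{main} says exactly
when it returns Kapranov's structure.
\end{example}

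\end{document}
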